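\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\kOV}{k\text{-}\mathsf{OV}}
\newcommand{\kXOR}{k\text{-}\mathsf{XOR}}
\newcommand{\kSUM}{k\text{-}\mathsf{SUM}}
\newcommand{\SUB}{\mathrm{SUB}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\size}{size}

\title{Fine-Grained $\AC^0$ Lower Bounds for $\kOV$, $\kXOR$, and $\kSUM$\\
via Direct Planting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
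\maketitle

\begin{abstract}
Lin proved that constant-depth circuits for $\kOV$, $\kXOR$, and $\kSUM$
need $n^{\Omega(k)}$ gates for large fixed $k$, with $O(k\log n)$ bits per
entry and an exponent independent of the depth. The same paper gives further
bounds for growing $k$. We derive all of these lower bounds from one short
argument. It plants a witness in a random instance of the problem itself and
follows polynomial degree through the circuit, adapting a method of Rossman
and Chukhin. The only imported theorem is the Fourier tail bound of Linial,
Mansour, and Nisan.

The argument gives $n^{ck}$ gates for every $c<1/2$, at every fixed depth
$d$, for all $3\le k\le n^{\delta}$, where $\delta=\delta(c,d)>0$. In
particular, Lin's conditional bounds hold unconditionally, and the XOR bounds
hold for even $k$ as well.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

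Why does a constant-depth circuit need many gates to notice that $k$ entries
of a long list fit together? We give one answer for three versions of this
question.

\begin{definition}[The three problems]\label{def:problems}
\leavevmode
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\kOV_{n,D,k}$ receives $k$ arrays of $n$ vectors from $\bits^D$, with
no vector repeated inside an array. It accepts if one vector can be taken
from each array so that no coordinate is $1$ in all $k$ of them.
\item $\kXOR_{n,m,k}$ receives a list of $n$ elements of $\F_2^m$. It accepts
if the entries at some $k$ distinct positions add up to zero.
\item $\kSUM_{n,m,k}$ asks the same question for $n$ elements of $\Z_{2^m}$,
written in binary.
\end{enumerate}
\end{definition}

Lin~\cite{Lin26} proved $\AC^0$ lower bounds for all three by reducing from
colored subgraph isomorphism. That proof needs three encodings, two families
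of pattern graphs, and a different source lower bound for each of three
parameter regimes. The proof below has no source problem and no graphs, and
it treats the regimes together.

\subsection{Main results}

Write $L=n$ for OV and $L=n/k$ for XOR and SUM. Theorem~\ref{thm:main} shows
that, for every $c<1/2$ and every fixed depth $d$, the three problems need
\[
L^{c\min\{k,\,L^\delta\}}
\]
gates, where $\delta=\delta(c,d)>0$. It applies once $D\ge Ck\log n$ or
$m\ge2k\log(n/k)$, and $C$ depends only on $c$. The single choice $c=1/4$
gives every bound in the middle column of Table~\ref{tab:results}
(Corollary~\ref{cor:lin}).

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\toprule
Regime & Lin~\cite{Lin26} & Theorem~\ref{thm:main}, any $c<1/2$\\
\midrule
Fixed $k$, every depth & $L^{\Omega(k)}$ for large $k$ (Thm.~3.4)
  & $L^{ck}$ for $k\ge3$\\
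$k\le n^{1-\varepsilon}$, every depth
  & $L^{\Omega_d(\min\{\sqrt k,\log L\})}$ (Thm.~3.6)
  & $L^{c\min\{k,L^\delta\}}$\\
$n\ge k^{C'}$, depth three & $L^{c'k}$ for $c'<1/4$ (Thm.~3.8) & $L^{ck}$\\
$n\ge k^{C'(d)}$, every depth & $L^{\Omega_d(k)}$, conditional (Cor.~3.12)
  & $L^{ck}$, unconditional\\
\bottomrule
\end{tabular}
\caption{Lower bounds on the number of gates. The XOR bounds of~\cite{Lin26}
are for odd $k$; those proved here are for all $k\ge3$.}
\label{tab:results}
\end{table}

On the way to its lower bounds, \cite{Lin26} establishes projections from
colored subgraph isomorphism and a depth-three bound for that problem. We
neither use nor reprove these intermediate statements.

\subsection{Technical Overview}

\paragraph{One variable per planted entry.}
Take a random no-instance and a random witness that could overwrite $k$ of
its entries. Give each of these entries a Boolean variable that says whether
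it is overwritten. Every gate now computes a polynomial in $k$ variables. The
leaves have degree at most one, and the output is not constant.

\paragraph{A gate of intermediate degree.}
Multiplying two polynomials at most doubles the larger degree. So, for any
$t\ge2$, either the output has positive degree less than $t$, or some gate
passes through a degree between $t$ and $2t-2$. We take $t$ close to $k/2$.

\paragraph{Why such gates are rare.}
The coefficient of a monomial of degree $j$ involves only $j$ planted
entries. For XOR and SUM, any $j<k$ entries of a random witness are
independent and uniform, and for OV they are close enough to independent
samples. The coefficient therefore measures the effect of resampling $j$
entries of a random input. Fourier concentration shows that a fixed gate has
degree $j$ with probability roughly $L^{-j}$. Hence there must be roughly
$L^t$ gates.

\subsection{Related work}

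\paragraph{Bounds through subgraph isomorphism.}
For fixed $k$, Lin~\cite{Lin26} applies the theorem of Li, Razborov, and
Rossman~\cite{LRR17} to expander patterns. For growing $k$, the sources are
Beame's clique bound~\cite{Bea90} and an extension of the depth-three
argument of H{\aa}stad, Jukna, and Pudl\'ak~\cite{HJP95}. We keep one device
from~\cite{Lin26}: the identifier coordinates that make OV vectors distinct.

\paragraph{Tracing a planted witness.}
The plan of planting a witness and locating a gate that depends on an
intermediate part of it is due to Rossman~\cite{Ros08}; see
also~\cite{Ama10,LRR17}. The closest earlier work is Chukhin's
version~\cite{Chu26} for cliques and hypercliques of polynomial size. Three
ideas in Section~\ref{sec:spread} appear there: tracing a monomial, bounding
its discrete derivative by a Fourier tail estimate, and splitting a gate into
disjoint prefix differences so as to count gates rather than wires. The link
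between Fourier tails and higher derivatives is developed by
Tal~\cite{Tal17}.

Our contribution is to run this method on whole list entries, under one
hypothesis that can be checked directly for the three problems.
In~\cite{Chu26} the variables are hyperedges and progress is measured in
vertices. This calls for edge covers, a union bound over pairs of vertex
sets, a biased Fourier basis, and then a reduction to OV. Here progress is
ordinary degree, and the usual symmetrization with an independent copy turns
any distribution on entries into the uniform distribution on a cube. None of
those four steps remains.

\paragraph{Orthogonal Vectors in higher dimension.}
For fixed $k$, exponents close to $k$ are known in dimension
$n^\varepsilon$~\cite{CLSS26} and in dimension $(\log n)^{O(1)}$, with a
power that depends on the depth~\cite{Chu26}. These exponents exceed ours,
but the results do not reach dimension $O(k\log n)$. Feeding Chukhin's clique
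bound into Lin's projections gives an exponent of order $\sqrt k$, because
the clique may have only $k-1$ edges.

\paragraph{Planted distributions.}
Our XOR and SUM distribution is the standard planted one; see
\cite{ASSVV24}. K\"uhnemann, Polak, and Rosen~\cite{KPR25} plant an OV
witness whose proper subsets look exactly like independent samples. To keep
the dimension linear in $k$, we settle for an approximate form of this
property. The word \emph{spread} is borrowed from work on
thresholds~\cite{FKNP21}.

\section{A Common Planting Framework}

We prove one general lower bound and then check its hypothesis for each
problem.

\subsection{Notations and preliminaries}

\paragraph{Circuit conventions.}
We write $\log$ for the binary logarithm. A circuit has AND and OR gates of
unbounded fan-in, its leaves are literals or constants, and its output is a
gate. Size and depth count gates only. Let $\size_d(Q)$ be the least size of
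a circuit of depth at most $d$ for $Q$; for OV, the circuit has to be correct
only on inputs allowed by Definition~\ref{def:problems}. Size and depth do
not increase when we negate a circuit by De Morgan's laws, or when we replace
its variables by literals and constants.

\paragraph{Polynomials and Fourier coefficients.}
The \emph{degree} of a real function on a Boolean cube is the degree of its
multilinear polynomial. It satisfies $\deg(fg)\le\deg f+\deg g$. For
$G:\bits^N\to\bits$, write $G=\sum_{A\subseteq[N]}\widehat G(A)\chi_A$, where
$\chi_A(z)=(-1)^{\sum_{i\in A}z_i}$. We use the following standard form of
the main lemma of~\cite{LMN93}.

\begin{theorem}[Linial--Mansour--Nisan]\label{thm:lmn}
For every $d$ there is $\lambda_d\ge1$ with the following property. If
$G:\bits^N\to\bits$ has a circuit of depth at most $d$ and size at most $W$,
where $W\ge N$, then for every $0<\eta\le1/2$,
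\[
\sum_{|A|>(\lambda_d\log(W/\eta))^d}\widehat G(A)^2\le\eta.
\]
\end{theorem}

\subsection{Spread plantings}\label{sec:spread}

An input is a list $x=(x_1,\dots,x_N)$ of $N\ge2$ entries from $\bits^m$. We
draw the entries independently from a distribution $\mu$. For a tuple $u$ of
entries, put $\mu(u)=\prod_i\mu(u_i)$.

\begin{definition}[Spread planting]
A \emph{planting} is a random pair $(K,y)$, independent of $x$, consisting of
a set $K\subseteq[N]$ and entries $(y_i)_{i\in K}$. It is
\emph{$(p,s)$-spread} if
\[
\Pr[\,T\subseteq K\text{ and }y_T=u\,]\le p^{|T|}\mu(u)
\]
for every $T\subseteq[N]$ with $1\le|T|\le s$ and every tuple $u$ indexed by
$T$.
\end{definition}

For $U\subseteq K$, let $x^U$ be the list $x$ with $x_i$ replaced by $y_i$
for each $i\in U$. Identify subsets with their indicator vectors. A Boolean
function $g$ of the list then gives a random function $\widetilde g(U)=g(x^U)$
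on the cube $\bits^K$. In its multilinear polynomial, the coefficient of the
monomial indexed by $T\subseteq K$ is the integer
\begin{equation}\label{eq:coefficient}
\partial_Tg(x,y)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}g(x^U).
\end{equation}
It involves $y$ only through $y_T$.

\begin{lemma}[A given degree is unlikely]\label{lem:rare}
Let $(K,y)$ be $(p,s)$-spread, let $1\le j\le s$, and let $W\ge N$. Let
$g_1,g_2,\dots$ be at most $W$ Boolean functions of the list with
$\sum_i g_i\le1$, each having a circuit of depth at most $d$ and size at most
$W$. Then
\[
\Pr[\,\deg\widetilde g_i=j\text{ for some }i\,]\le(8pR)^j,
\qquad R:=\bigl(\lambda_d\log(W^2N^j)\bigr)^d.
\]
\end{lemma}

\begin{proof}
Let $x'$ be an independent copy of $x$. Fix one of the functions $g=g_i$ and
a set $T$ of $j$ positions. By spreadness, and since a nonzero integer has
square at least one,
\begin{equation}\label{eq:resample}
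\Pr[\,T\subseteq K\text{ and }\partial_Tg(x,y)\ne0\,]
\le p^j\Pr[\partial_Tg(x,x')\ne0]
\le p^j\,\E\bigl[\partial_Tg(x,x')^2\bigr].
\end{equation}

Given $x$ and $x'$, define $G:\bits^N\to\bits$ by letting $G(z)$ be the value
of $g$ on the list whose $\ell$-th entry is $x_\ell$ if $z_\ell=0$ and
$x'_\ell$ if $z_\ell=1$. Every bit of this list is a constant or a literal in
$z$, so $G$ has a circuit of depth at most $d$ and size at most $W$. Put
\[
D_TG(w):=\sum_{U\subseteq T}(-1)^{|U|}G(w\oplus U)
=2^j\sum_{A\supseteq T}\widehat G(A)\chi_A(w),
\]
so that $\partial_Tg(x,x')=\pm D_TG(0)$. For any fixed $w$, exchanging
$x_\ell$ and $x'_\ell$ at all positions with $w_\ell=1$ preserves the
distribution of $(x,x')$ and turns $G(z)$ into $G(z\oplus w)$. Thus $D_TG(0)$
and $D_TG(w)$ have the same distribution. Averaging over $w$ and using
Parseval's identity gives
\[
\E\bigl[\partial_Tg(x,x')^2\bigr]=4^j\,\E\sum_{A\supseteq T}\widehat G(A)^2.
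\]

Write $G_i$ for the function obtained from $g_i$. Summing
\eqref{eq:resample} over $i$ and $T$ bounds the probability in the lemma by
\[
(4p)^j\,\E\sum_i\sum_A\binom{|A|}{j}\widehat{G_i}(A)^2.
\]
We have $\sum_i\sum_A\widehat{G_i}(A)^2=\E_w\sum_iG_i(w)\le1$, so the sets
with $|A|\le R$ contribute at most $R^j$ to the double sum. By
Theorem~\ref{thm:lmn} with $\eta=1/(WN^j)$, the other sets contribute at most
$WN^j\eta=1$. Finally, $(4p)^j(R^j+1)\le(8pR)^j$.
\end{proof}

\begin{theorem}[Detecting a spread planting]\label{thm:planting}
For every $d$ there is a constant $B_d$ such that the following holds. Let
$t\ge2$ be an integer, let $p\ge1/N$, and let $(K,y)$ be $(p,2t-2)$-spread.
If a circuit $F$ of depth at most $d$ and size $S$ satisfies
$\Pr[F(x)\ne F(x^K)]\ge1/2$, then
\[
S\ge(p\Delta)^{-t},\qquad \Delta:=B_d\bigl(t\log(Nm)\bigr)^d.
\]
\end{theorem}

\begin{proof}
Put $q:=8p\,(8\lambda_dt\log(Nm))^d$ and $B_d:=64(8\lambda_d)^d$, so that
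$p\Delta=8q$. The claim is immediate if $S>N^t$ or $q>1/8$, so assume
$S\le N^t$ and $q\le1/8$. Let $W:=2S+2Nm+2\le(Nm)^{3t}$. With this $W$, the
bound of Lemma~\ref{lem:rare} is at most $q^j$ for every $j\le2t-2$.

Consider an OR gate $f=f_1\vee\dots\vee f_r$ with distinct inputs, so that
$r\le W$. Define its \emph{pieces} by
$g_i:=f_i\wedge\neg f_1\wedge\dots\wedge\neg f_{i-1}$. Each piece has depth
at most $d$ and size at most $2S$, and
\begin{equation}\label{eq:pieces}
f=g_1+\dots+g_r,\qquad g_i=f_i\cdot(1-g_1-\dots-g_{i-1}).
\end{equation}
Thus Lemma~\ref{lem:rare} applies to the pieces of one gate. For an AND gate,
use the pieces of its negation, which is an OR of negated inputs. Negation
does not change degrees.

Suppose $\deg\widetilde F\ge t$. A leaf reads at most one entry, so its
degree on $\bits^K$ is at most $1<t$. Hence some gate has degree at least $t$
while all its inputs have degree less than $t$. By the first identity in
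\eqref{eq:pieces}, one of its pieces has degree at least $t$. By the second,
the first such piece has degree at most $2t-2$.

So whenever $F(x)\ne F(x^K)$, either $1\le\deg\widetilde F<t$, or a piece of
some gate has degree in $[t,2t-2]$. Apply Lemma~\ref{lem:rare} to $F$ alone
and to the pieces of each of the $S$ gates:
\[
\frac12\le\sum_{j=1}^{t-1}q^j+S\sum_{j=t}^{2t-2}q^j\le\frac17+2Sq^t.
\]
Therefore $S\ge q^{-t}/8\ge(8q)^{-t}$.
\end{proof}

\subsection{\texorpdfstring{$\kXOR$ and $\kSUM$}{k-XOR and k-SUM}}

The same planting works in both groups and for either parity of $k$.

\begin{proposition}\label{prop:sum}
Let $n\ge k\ge3$ and $m\ge\log\binom nk+1$. For every integer $t$ with
$2\le t\le\lceil k/2\rceil$, both $\size_d(\kXOR_{n,m,k})$ and
$\size_d(\kSUM_{n,m,k})$ are at least
\[
\left(\frac{n/k}{B_d(3t\log n)^d}\right)^{t}.
\]
\end{proposition}

\begin{proof}
Put $m_0:=\lceil\log\binom nk\rceil+1\le n+1$. Fix the $m-m_0$ least
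significant bits of every entry to zero. This leaves the same problem over
$\F_2^{m_0}$ or $\Z_{2^{m_0}}$. Let $\mu$ be uniform on that group. Then $x$
is accepted with probability at most $\binom nk2^{-m_0}\le1/2$.

Let $K$ be a uniformly random set of $k$ positions, and let $y$ be uniform
among the $k$-tuples with sum zero. The list $x^K$ is always accepted. A
fixed set of $j<k$ positions lies in $K$ with probability at most $(k/n)^j$,
and its planted entries are then independent and uniform. So the planting is
$(k/n,k-1)$-spread. Since $2t-2\le k-1$ and $nm_0\le n^3$,
Theorem~\ref{thm:planting} gives the bound.
\end{proof}

\subsection{\texorpdfstring{$k$-Orthogonal Vectors}{k-Orthogonal Vectors}}

For OV we plant random vectors conditioned on being orthogonal. This
conditioning changes the distribution of a subset of the vectors, and a
second-moment calculation shows that the change is small. We use only $h$ of
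the $k$ arrays, so that very large $k$ is covered too.

\begin{proposition}\label{prop:ov}
For every $0<\varepsilon\le1/3$ there is $C=C(\varepsilon)$, and for every
$d$ there is $B=B(d,\varepsilon)$, such that for all integers $n\ge4$,
$3\le h\le\min\{k,n\}$, and $D\ge Ch\log n$,
\[
\size_d(\kOV_{n,D,k})\ge
\left(\frac{n^{1-\varepsilon}}{B(h\log n)^{d+1}}\right)^{(1-\varepsilon)h/2}.
\]
\end{proposition}

\begin{proof}
Choose a constant $0<\alpha\le1/2$ with
$12\alpha^\varepsilon\ln(1/\alpha)\le\varepsilon$. Put $C:=3/\alpha+1$ and
$m:=\lceil(2/\alpha)h\ln n\rceil\le(3/\alpha)h\ln n$. Then
$D\ge m+2\lceil\log n\rceil$.

\paragraph{Distinctness.}
Leave the first $m$ coordinates free in the first $h$ arrays, and set them to
$1$ in the other arrays. In a block of $\lceil\log n\rceil$ further
coordinates, give the vectors of the first array distinct identifiers. In a
second such block, do the same inside each other array. Set all remaining
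bits to $0$. Each array now has distinct vectors, and every coordinate after
the first $m$ vanishes on a whole array. So a circuit for $\kOV_{n,D,k}$
restricts to a circuit $F$ that decides orthogonality on \emph{every} input
of $h$ arrays in dimension $m$. View this input as a list of $N=hn$ entries.

\paragraph{The planting.}
Under $\mu$, let the bits be independent and equal to $1$ with probability
$\alpha^{1/h}$. A given coordinate of $h$ vectors is all ones with
probability $\alpha$, so
\[
\Pr[F(x)=1]\le n^h(1-\alpha)^m\le n^{-h}\le1/6.
\]
Let $K$ contain one position from each array, chosen uniformly and
independently. Independently of $K$, draw the $h$ planted vectors $y$ from
$\mu$, conditioned on being orthogonal. Then $F(x^K)=1$.

\paragraph{The density of a partial witness.}
Fix a set $I$ of $j$ arrays, where $1\le j\le(1-\varepsilon)h$. Let
$\Lambda_I(u):=\Pr[y_I=u]/\mu(u)$, where $y_I$ consists of the vectors planted
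in these arrays. Put $a:=\alpha^{j/h}$ and $b:=\alpha^{1-j/h}$, so that
$ab=\alpha$. The coordinates remain independent after the conditioning, so
$\Lambda_I(u)$ is a product of one factor per coordinate. The factor is
$(1-b)/(1-\alpha)$ if the $j$ bits of $u$ in that coordinate are all ones,
and $1/(1-\alpha)$ otherwise. Its second moment under $\mu$ is
\[
\frac{a(1-b)^2+1-a}{(1-\alpha)^2}
=1+\frac{\alpha b(1-a)}{(1-\alpha)^2}
\le1+4\alpha^{1+\varepsilon}\,\frac jh\ln\frac1\alpha,
\]
using $b\le\alpha^\varepsilon$ and $1-a\le(j/h)\ln(1/\alpha)$. Multiplying
over the $m$ coordinates gives
\[
\E[\Lambda_I(y_I)]=\E_{u\sim\mu}[\Lambda_I(u)^2]
\le\exp\bigl(12\alpha^\varepsilon\ln(1/\alpha)\,j\ln n\bigr)
\le n^{\varepsilon j}.
\]

\paragraph{Spreadness.}
Cancel the planting, by setting $K=\varnothing$, if
$\Lambda_I(y_I)>(4hn^\varepsilon)^{|I|}$ for some $I$ as above. By Markov's
inequality this happens with probability at most
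$\sum_{j\ge1}\binom hj(4h)^{-j}\le1/3$. So the modified planting satisfies
$\Pr[F(x)\ne F(x^K)]\ge1-\frac13-\frac16=\frac12$.

A set $T$ of $j\le(1-\varepsilon)h$ positions can lie in $K$ only if it meets
$j$ different arrays, forming a set $I$. In that case
$\Pr[T\subseteq K,\ y_T=u]$ is at most $n^{-j}\Lambda_I(u)\mu(u)$, and it is
zero when $\Lambda_I(u)>(4hn^\varepsilon)^j$. Hence the modified planting is
$(p,(1-\varepsilon)h)$-spread with $p:=4hn^{\varepsilon-1}$.

Apply Theorem~\ref{thm:planting} with
$t:=\lfloor(1-\varepsilon)h/2\rfloor+1$, which lies between $2$ and $h$.
Since $\log(Nm)=O_\varepsilon(\log n)$, we have
$p\Delta\le B(h\log n)^{d+1}n^{\varepsilon-1}$ for a suitable $B$. The claim
follows from $t\ge(1-\varepsilon)h/2$; it is trivial when the base of the
stated power is less than one.
\end{proof}

\section{Lower Bounds}

It remains to choose $t$ and $h$ in the two propositions.

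\subsection{Fixed and growing \texorpdfstring{$k$}{k} at every fixed depth}

\begin{theorem}[Main theorem]\label{thm:main}
For every $0<c<1/2$ there is a constant $C$ such that the following holds.
For every depth $d$, put $\delta:=(1-2c)/(3d+6)$. Then for all
$n\ge n_0(c,d)$ and all $k\ge3$:
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item If $D\ge Ck\log n$, then
$\size_d(\kOV_{n,D,k})\ge n^{c\min\{k,\,n^\delta\}}$.
\item If $m\ge2k\log(n/k)$ and $n/k\ge(\log n)^{1/\delta}$, then
$\size_d(\kXOR_{n,m,k})$ and $\size_d(\kSUM_{n,m,k})$ are both at least
$(n/k)^{c\min\{k,\,(n/k)^\delta\}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\varepsilon:=(1-2c)/3$, so that $\delta=\varepsilon/(d+2)$, and take
$C=C(\varepsilon)$ from Proposition~\ref{prop:ov}. Let $L=n$ in (i) and
$L=n/k$ in (ii), and set $h:=\min\{k,\lceil L^\delta\rceil\}$. In both cases
$L$ is large once $n$ is, so $3\le h\le\min\{n,2L^\delta\}$.

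For (i), we have $B(h\log n)^{d+1}\le n^\varepsilon$ for large $n$, because
$\delta(d+1)<\varepsilon$. Proposition~\ref{prop:ov} gives the lower bound
$n^{(1-2\varepsilon)(1-\varepsilon)h/2}\ge n^{(1-3\varepsilon)h/2}=n^{ch}$.

For (ii), $L\ge4$ gives
$\log\binom nk+1\le k\log(\mathrm eL)+1\le2k\log L\le m$. Take
$t=\lceil h/2\rceil$. Since $\log n\le L^\delta$, we have
$B_d(3t\log n)^d\le B_d6^dL^{2\delta d}\le L^{3\varepsilon}$ for large $n$.
Proposition~\ref{prop:sum} gives the lower bound
$L^{(1-3\varepsilon)h/2}=L^{ch}$.
\end{proof}

\begin{corollary}[Lin's lower bounds]\label{cor:lin}
There is a universal constant $C$ such that the following holds at every
depth $d$. Let $Q$ be $\kOV_{n,D,k}$ with $D\ge Ck\log n$ and $L=n$, or let
$Q$ be $\kXOR_{n,m,k}$ or $\kSUM_{n,m,k}$ with $m\ge2k\log(n/k)$ and $L=n/k$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For fixed $k\ge3$ and all large $n$, $\size_d(Q)\ge L^{k/4}$.
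\item For fixed $\varepsilon>0$, all large $n$, and
$3\le k\le n^{1-\varepsilon}$,
$\size_d(Q)\ge L^{\min\{\sqrt k,\,\log L\}/4}$.
\item For all large $k$ and all $n\ge k^{6d+13}$, $\size_d(Q)\ge L^{k/4}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with $c=1/4$, so that $1/\delta=6d+12$. In each
case $n/k\ge n^{\Omega(1)}$, which exceeds $(\log n)^{1/\delta}$ for large
$n$. In (a) and (c) we have $L^\delta\ge k$, and in (b) we have
$L^\delta\ge\log L$.
\end{proof}

Parts (a) and (b) give Theorems~3.4 and~3.6 of~\cite{Lin26}. Part (c) at
$d=3$ gives the OV, XOR, and SUM bounds of Theorem~3.8 there, for every
exponent constant below $1/4$. At general $d$ it gives Corollary~3.12 without
its conjectural hypothesis.

Like Lin's statements, ours leave the universal constant in the OV dimension
unspecified, and the value our proof gives is large. Its size affects only
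the constant in the exponent. Indeed, if $D\ge\gamma k\log n$ for a fixed
$\gamma>0$ and $k$ is large, Proposition~\ref{prop:ov} with
$h=\Omega_\gamma(k)$ still gives $n^{\Omega_\gamma(k)}$ in cases (a) and (c).

\subsection{The Pattern-Uniform LRR Conjecture}

The main proof is complete. We add that Theorem~\ref{thm:planting} also
yields the conjecture on which Lin's conditional bounds were based. For a
graph $P$, the function $P\text{-}\SUB_M$ has one input bit for every edge of
$P$ and every labeling of its two ends by elements of $[M]$. It accepts if
some labeling $\phi:V(P)\to[M]$ selects a bit equal to $1$ on every edge.

\begin{proposition}\label{prop:sub}
For every $d$ and $0<\xi\le1$ there is $c'$ with the following property. Let
$P$ be a simple $4$-regular graph on $v\ge8$ vertices in which every set $U$
of at most $v/2$ vertices has at least $\xi|U|$ outgoing edges. Then
$\size_d(P\text{-}\SUB_M)\ge M^{\xi v/256}$ for all $M\ge v^{c'}$.
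\end{proposition}

\begin{proof}
Treat the $N=2vM^2$ bits as entries, with $\mu(1)=M^{-1/2-\xi/16}$. Then $x$
is accepted with probability at most $M^v\mu(1)^{2v}=M^{-\xi v/8}\le1/2$,
provided $c'$ is large. Plant ones on the bits selected by a uniformly random
$\phi$.

If $j\le v/4$ given bits are all selected, they belong to $j$ distinct edges
and determine $\phi$ on the set $U$ of their ends. Since $|U|\le v/2$,
counting degrees gives $4|U|\ge2j+\xi|U|$, and so $|U|\ge(1/2+\xi/8)j$. The
probability of selecting these bits is thus at most
$M^{-|U|}\le M^{-\xi j/16}\mu(1)^j$. Hence the planting is
$(M^{-\xi/16},v/4)$-spread. Apply Theorem~\ref{thm:planting} with
$t=\lfloor v/8\rfloor+1$, noting that $\Delta\le M^{\xi/32}$ when $c'$ is
large.
\end{proof}

Lin's pattern with $k-1$ edges consists of such a graph, with an absolute
$\xi$ and $v=2\lfloor(k-1)/4\rfloor$, together with at most three disjoint
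edges. Fixing the bits of those edges to $1$ and applying
Proposition~\ref{prop:sub} proves Conjecture~3.11 of~\cite{Lin26}, with an
exponent constant that does not depend on the depth.

\section{AI Disclosure}

The proofs and text of this paper were produced by an AI model.

\end{document}
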